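\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Derivative relations for Pfaffians with Cauchy poles and ratios of characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute all mixed derivatives of a Pfaffian divided by a Cauchy--Vandermonde product, in the limit where the variables merge in any number of points. Numerator and denominator variables may merge in the same point, where the kernel has a pole. This extends the main theorem of Akemann, Angermann, Kieburg and Padellaro from products to ratios of characteristic polynomials, a case they left open. Our first formula contains only one-point Borel transforms and an explicit Gaussian factor. Our second formula is a finite sum of Pfaffians of derivatives of the kernel, with explicit combinatorial coefficients. A closed form of this kind was available for products at one or two points; we also prove the positivity observed in the two-point case. The formulas extend to smooth non-holomorphic kernels. They give the mixed moments of unitary, orthogonal and symplectic ensembles for every integer power of the characteristic polynomial and every non-negative integer power of its derivatives. We prove that this range is optimal: for any other complex exponents, finitely many derivatives of the kernel do not determine the moment.
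\end{abstract}

\noindent keywords: derivatives of Pfaffians, ratios of characteristic polynomials, Cauchy transform, Borel transform, supersymmetric Kostka numbers

\section{Introduction}

Averages of characteristic polynomials of invariant random matrices reduce to determinants and Pfaffians, by the integration formulas of Andr\'eief and de Bruijn \cite{And,dB}. Interest in their derivatives grew out of the random matrix model for the Riemann $\zeta$-function \cite{KS,Hug,CRS}. For the circular unitary ensemble (CUE) there are now combinatorial formulas for first derivatives \cite{Deh,SW} and for higher ones \cite{GMS,Sna}. For the other compact groups see \cite{ABKSW}. Ratios enter as soon as one studies resolvents, logarithmic derivatives \cite{Rie} or winding numbers \cite{BHWGG}. Without derivatives, their averages are known in all three symmetry classes \cite{BS,KG1,KG2}.

The most general derivative relations known to us are those of Akemann, Angermann, Kieburg and Padellaro \cite{AAKP}. Their Theorem~2.2 treats a bordered Pfaffian with holomorphic kernel, divided by a Vandermonde determinant. It expresses mixed derivatives at $L$ points through differential operators acting on a Pfaffian of $L$-point contour integrals. They obtain closed combinatorial forms for $L\le2$, and leave the following questions open.
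\begin{enumerate}
\item[(a)] Do such formulas, in particular combinatorial ones, exist for ratios \cite[Sec.~5]{AAKP}?
\item[(b)] Can the contour transform be made explicit for more than one point \cite[after Cor.~2.9]{AAKP}?
\item[(c)] Are the coefficients of the two-point formula non-negative? This was checked in examples, and a proof was announced as future work \cite[after Thm.~2.12]{AAKP}.
\end{enumerate}

Ratios bring two new difficulties. The kernel has a pole exactly where a numerator variable meets a denominator variable, and this is the limit needed for logarithmic derivatives. Moreover, for non-Hermitian ensembles the kernel contains Cauchy transforms, which are not holomorphic inside the spectrum. We deal with both difficulties and answer (a) and (c). For (b) we show that the multi-point transform can be avoided altogether.

One might hope for more: a finite formula for all complex exponents, or a single Pfaffian with no sum and no operator. Both hopes fail, and we determine exactly when each is fulfilled.

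Several of our tools are classical. Passing from variables to power sums is Miwa's substitution \cite{Miwa}, and Schur series with Pfaffian coefficients are familiar from BKP $\tau$-functions \cite{OST}. Our expansion at one point combines Pfaffian minor summation \cite{IW} with a version of the determinant of Moens and Van der Jeugt \cite{MV}. Related uses of Schur functions for ratios are found in \cite{BOS,Rie}. The factor coupling two points is the Segre class of a tensor product, which was expanded in \cite{Las,LLT,Man}. The Bell operators, the Borel transform, and the idea of absorbing the Vandermonde determinant by row operations are taken from \cite{AAKP}.

The paper is organised as follows. Subsection~\ref{sec:mot} describes the random matrix problem. Section~\ref{sec:main} states the derivative relations, which hold for arbitrary kernels. Section~\ref{sec:app} applies them to characteristic polynomials and determines the admissible exponents. The proofs are collected in Section~\ref{sec:proofs}, and Section~\ref{sec:sum} concludes. Appendix~\ref{app} derives the ratio formula in our conventions.

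\subsection{Motivation: averages of ratios of characteristic polynomials}\label{sec:mot}

Let $D_N(z)=\prod_{i=1}^N(z-\zeta_i)$, where the eigenvalues $\zeta_i$ are listed with multiplicity and lie in a closed set $\Sigma\subset\mathbb C$. We consider ensembles of unitary (U), orthogonal (O) or symplectic (S) symmetry with a general weight, all of whose moments are finite. Our aim is the mixed moment
\begin{equation}\label{Z}
\mathcal Z(\vec\chi;\mathbf m)=\Big\langle\prod_{l=1}^L\prod_{j=0}^d\big(\partial^jD_N(\chi_l)\big)^{m_{l,j}}\Big\rangle .
\end{equation}
In class U some of the points may carry $\overline D_N(z)=\prod_i(z-\bar\zeta_i)$ in place of $D_N$. We do not indicate this in the notation.

The results of \cite{AAKP} cover $m_{l,j}\in\mathbb N_0$. This excludes even the moments of $D_N'/D_N$, which have $m_{l,0}<0$. To reach them we start from
\begin{equation}\label{ratio}
\Big\langle\prod_{a}D_N(z_a)^{\epsilon_a}\Big\rangle=\gamma\,\Phi(\vec z),\qquad \epsilon_a=\pm1 .
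\end{equation}
Here $\Phi$ is a Pfaffian over a Cauchy--Vandermonde product, defined in \eqref{Phi} below, and $\gamma$ is a constant. The kernel and $\gamma$ are given in Appendix~\ref{app}.

\section{Main results: Derivative relations for Pfaffians with Cauchy poles}\label{sec:main}

Subsection~\ref{sec:gen} contains the general theorem. In Subsection~\ref{sec:kostka} the differential operators are evaluated. Subsection~\ref{sec:smooth} removes the assumption of holomorphy.

\subsection{General mixed derivatives and Borel transforms}\label{sec:gen}

Fix points $\chi_1,\dots,\chi_L\in\mathbb C$. To $\chi_l$ we attach a \emph{cluster} of $P_l\ge0$ numerator variables $x_{l,i}$ and $R_l\ge0$ denominator variables $y_{l,i}$, all tending to $\chi_l$. Its \emph{charge} is $s_l=P_l-R_l$. We list all variables, cluster by cluster, as $z_1,\dots,z_M$. A variable of cluster $l$ has the type $\tau_a=(l,\epsilon_a)$, where $\epsilon_a=+1$ for an $x$ and $\epsilon_a=-1$ for a $y$. We write $\hat z_a=z_a-\chi_l$.

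Let $\mathcal E$ be any set of pairs $l<l'$ with $\chi_l\ne\chi_{l'}$, and call these pairs \emph{coupled}. Put
\begin{equation}
\Delta(\vec z)=\prod_{a<b}{}'\,(z_b-z_a)^{\epsilon_a\epsilon_b},
\end{equation}
where the product runs over variables in the same cluster or in coupled clusters. If all pairs are coupled, this is the Cauchy--Vandermonde product $\pm\Delta(\vec x)\Delta(\vec y)/\prod(x-y)$. Other choices of $\mathcal E$ give several such factors, as required in class U.

The \emph{kernel} consists of functions $A_{\tau\tau'}(z,z')=-A_{\tau'\tau}(z',z)$, functions $B_{\tau,b}(z)$ with $b=1,\dots,Q$, and an antisymmetric $Q\times Q$ matrix $C$. We assume that $M+Q$ is even. All functions are holomorphic near the limiting points, except that
\begin{equation}\label{pole}
A_{(l,-),(l,+)}(y,x)=\frac{r_l(x)}{x-y}+\widehat A_{(l,-),(l,+)}(y,x)
\end{equation}
with $r_l$ and $\widehat A$ holomorphic. This is the general form of a simple pole on $x=y$. We write $\widehat A$ for the whole antisymmetric kernel with these pole terms removed. We study
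\begin{equation}\label{Phi}
\Phi(\vec z)=\frac1{\Delta(\vec z)}\Pf\begin{bmatrix}A_{\tau_a\tau_{a'}}(z_a,z_{a'})&B_{\tau_a,b'}(z_a)\\-B_{\tau_{a'},b}(z_{a'})&C_{bb'}\end{bmatrix}
\end{equation}
and its derivatives $\partial^{\alpha,\beta}\Phi$, where $\partial^{\alpha,\beta}=\prod_{l,i}\partial_{x_{l,i}}^{\alpha_{l,i}}\prod_{l,i}\partial_{y_{l,i}}^{\beta_{l,i}}$. The order of the variables within a cluster is immaterial, since exchanging two neighbours changes the sign of both $\Delta$ and the Pfaffian. Determinants are included as Pfaffians with vanishing diagonal blocks. The setting of \cite[Thm.~2.2]{AAKP} is the case where all $R_l=0$ and all pairs are coupled.

For $t=(t_1,t_2,\dots)$ define polynomials $h_k(t)$ and Bell operators $D_{t,k}$ by
\begin{equation}\label{hD}
\exp\Big[\sum_{j\ge1}(j-1)!\,t_jw^j\Big]=\sum_{k\ge0}h_k(t)w^k,\qquad
\exp\Big[\sum_{j\ge1}\frac{w^j}{j!}\partial_{t_j}\Big]=\sum_{k\ge0}\frac{w^k}{k!}D_{t,k},
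\end{equation}
with $h_k=0$ for $k<0$. For $k\in\mathbb Z$ let
\begin{equation}\label{Borel}
\mathcal B^k_\chi(t)f=\sum_{i\ge0}\frac{f^{(i)}(\chi)}{i!}\,h_{i-k}(t).
\end{equation}
For $k\ge0$ this is the $k$-th derivative in $t_1$ of the higher order Borel transform of \cite{AAKP}.

Consider linear functionals $\Lambda_1,\dots,\Lambda_n$, each acting on an argument of one given type. We write $\mathsf M[\Lambda_1,\dots,\Lambda_n]$ for the matrix of the shape \eqref{Phi} with entries $(\Lambda_a\otimes\Lambda_{a'})\widehat A$, $\Lambda_aB_{b'}$ and $C_{bb'}$. With auxiliary variables $u_l=(u_{l,j})_{j\ge1}$ and $v_l=(v_{l,j})_{j\ge1}$ we use the $M$ functionals
\begin{equation}
\begin{aligned}
Y_{l,j}&=\mathcal B^j_{\chi_l}(v_l)&&\text{on type }(l,-),&&0\le j<R_l,\\
X_{l,k}&=\mathcal B^k_{\chi_l}(u_l-v_l)&&\text{on type }(l,+),&&-R_l\le k<s_l .
\end{aligned}
\end{equation}
They are ordered cluster by cluster, with the $Y$'s before the $X$'s and with increasing indices. Let $\mathfrak M(u,v)$ be their matrix $\mathsf M$, with
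\begin{equation}\label{poleentry}
\mathcal B_{\chi_l}^{j+k+1}(u_l)\,r_l
\end{equation}
added to the entry $(Y_{l,j},X_{l,k})$ and subtracted from the transposed entry. Finally, set $t_{l,0}=s_l$ and
\begin{equation}\label{Q}
c=\prod_{(l,l')\in\mathcal E}(\chi_{l'}-\chi_l)^{-s_ls_{l'}},\qquad
\mathcal Q(t)=\sum_{(l,l')\in\mathcal E}\ \sum_{\substack{i,j\ge0\\i+j\ge1}}\frac{(-1)^j(i+j-1)!}{(\chi_{l'}-\chi_l)^{i+j}}\,t_{l,i}t_{l',j}.
\end{equation}

\begin{theorem}[Higher order derivatives of Pfaffians with poles]\label{T1}
The function $\Phi$ extends holomorphically to $\vec z=\vec\chi$. For all orders $\alpha,\beta$,
\begin{equation}\label{main}
\partial^{\alpha,\beta}\Phi(\vec\chi)=c\,\Big(\prod_{l,i}D_{u_l,\alpha_{l,i}}\prod_{l,i}D_{v_l,\beta_{l,i}}\Big)\Big[e^{\mathcal Q(t)}\Pf\mathfrak M(u,v)\Big]_{u=v=0},
\end{equation}
where $t_{l,j}=u_{l,j}-v_{l,j}$ for $j\ge1$.
\end{theorem}

If no order exceeds $d$, all auxiliary variables with $j>d$ can be set to zero, and the series \eqref{Borel} then converge. The Pfaffian has the original size $M+Q$, whatever the orders of the derivatives. For $L=1$ and $R_1=0$ we recover the one-point case of \cite[Thm.~2.2]{AAKP}. For $L\ge2$ the formula differs from theirs even without denominators. Each row involves a single point, and the coupling through $\Delta$ is contained in the quadratic polynomial $\mathcal Q$. This is our answer to (b).

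\subsection{Higher order derivatives and Kostka numbers}\label{sec:kostka}

In this subsection $r_l=1$ for all $l$, as is the case for \eqref{ratio}. We use the notation of \cite{Mac} for partitions. Let $f^{\kappa/\theta}$ be the number of standard tableaux of shape $\kappa/\theta$, and let $\operatorname{ct}(i,j)=j-i$ be the content of a box. Put
\begin{equation}\label{b}
[s]_{\kappa/\theta}=\frac{f^{\kappa/\theta}}{|\kappa/\theta|!}\prod_{\square\in\kappa/\theta}(s+\operatorname{ct}\square),\qquad
b_{\kappa,\kappa'}(s,s')=\sum_{\theta\subseteq\kappa\cap\kappa'}[s']_{\kappa/\theta}\,[s]_{\kappa'/\theta}.
\end{equation}

Let $S_\nu(t)=\det[h_{\nu_a-a+b}(t)]_{a,b}$ be the Schur function. Under the substitution
\begin{equation}\label{miwa}
u_{l,j}=\frac1{j!}\sum_i\hat x_{l,i}^j,\qquad v_{l,j}=\frac1{j!}\sum_i\hat y_{l,i}^j,\qquad t_{l,j}=u_{l,j}-v_{l,j},
\end{equation}
$S_\nu(t_l)$ becomes the hook Schur polynomial in $\hat x_l$ and $-\hat y_l$. By \cite{BR}, its coefficient of $\hat x_l^{\alpha_l}(-\hat y_l)^{\beta_l}$ counts the fillings of $\nu$ with $\alpha_{l,i}$ letters $i$ and $\beta_{l,i}$ letters $i'$ that obey the following rules. The letters are ordered as $1<\dots<P_l<1'<\dots<R_l'$. Rows and columns increase weakly. No unprimed letter is repeated in a column, and no primed letter is repeated in a row. In particular, the polynomial vanishes unless the $(P_l+1)$-st part of $\nu$ is at most $R_l$.

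For a list of shapes, let $K(\nu,\kappa,\dots;\alpha_l|\beta_l)$ be the number of lists of such fillings with total content $\alpha_l|\beta_l$. For one shape and $R_l=0$ this is a Kostka number.

Next we define the Pfaffians that occur. For $i\ge0$ let
\begin{equation}
\mathsf d_{l,i}f=\frac{f^{(i)}(\chi_l)}{i!}\ \text{ on type }(l,+),\qquad
\mathsf d_{l,-1-i}f=\frac{(-1)^if^{(i)}(\chi_l)}{i!}\ \text{ on type }(l,-).
\end{equation}
Let $I_s(\nu)$ be the symmetric difference of $\{\nu_a+s-a:a\ge1\}$ and $\mathbb Z_{<0}$. This is the usual particle--hole coding of a partition. It is a bijection onto the finite sets $I\subset\mathbb Z$ with $|I\cap\mathbb Z_{\ge0}|-|I\cap\mathbb Z_{<0}|=s$, and
\begin{equation}\label{energy}
\sum_{k\in I_s(\nu)}|k|=|\nu|+\frac{s(s-1)}2 .
\end{equation}
For a list $\vec\nu=(\nu_1,\dots,\nu_L)$ of partitions we put, with lexicographic order in $(l,k)$,
\begin{equation}
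\mathfrak P_{\vec\nu}=\Pf\mathsf M\big[\,\mathsf d_{l,k}:\ 1\le l\le L,\ k\in I_{s_l}(\nu_l)\big].
\end{equation}
The empty Pfaffian equals $1$. Note that $\mathfrak P_{\vec\nu}$ depends on $P_l$ and $R_l$ only through the charge $s_l$.

\begin{theorem}[Any number of points -- combinatorial formula]\label{T2}
With the substitution \eqref{miwa}, the Taylor series of $\Phi$ at $\vec\chi$ is
\begin{equation}\label{schur}
\Phi=c\,e^{\mathcal Q(t)}\sum_{\vec\nu}\mathfrak P_{\vec\nu}\prod_{l=1}^LS_{\nu_l}(t_l).
\end{equation}
Consequently, with $\alpha!=\prod\alpha_{l,i}!$, $\beta!=\prod\beta_{l,i}!$ and $|\beta|=\sum\beta_{l,i}$,
\begin{equation}\label{comb}
\partial^{\alpha,\beta}\Phi(\vec\chi)=(-1)^{|\beta|}\alpha!\,\beta!\;c\sum_{\vec\nu}\Gamma_{\vec\nu}\,\mathfrak P_{\vec\nu},
\end{equation}
where
\begin{equation}\label{Gamma}
\Gamma_{\vec\nu}=\sum_{(\kappa_{ll'})}\ \prod_{(l,l')\in\mathcal E}\frac{(-1)^{|\kappa_{l'l}|}\,b_{\kappa_{ll'},\kappa_{l'l}}(s_l,s_{l'})}{(\chi_{l'}-\chi_l)^{|\kappa_{ll'}|+|\kappa_{l'l}|}}\ \prod_{l=1}^LK\big(\nu_l,(\kappa_{ll'})_{l'};\alpha_l|\beta_l\big).
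\end{equation}
Here two partitions $\kappa_{ll'}$ and $\kappa_{l'l}$ are summed for each coupled pair. The sums in \eqref{comb} and \eqref{Gamma} are finite, since $|\nu_l|+\sum_{l'}|\kappa_{ll'}|=|\alpha_l|+|\beta_l|$.
\end{theorem}

Different $\mathfrak P_{\vec\nu}$ involve different sets of rows, so they are linearly independent as functions of the kernel. The coefficients $\Gamma_{\vec\nu}$ are therefore unique. Without denominators, the cases $\mathcal E=\emptyset$ and $L=2$ contain the situations of \cite[Thms.~2.10--2.12]{AAKP}. For first derivatives the formula is particularly short.

\begin{corollary}[First derivatives at two points]\label{C1}
Let $L=2$, with coupled points and $\delta=\chi_2-\chi_1$. Differentiate $m_l$ of the variables $x_{l,i}$ once, and no other variable. Then
\begin{equation}
\partial^{\alpha,0}\Phi(\vec\chi)=\delta^{-s_1s_2}\sum_{|\nu|\le m_1}\sum_{|\eta|\le m_2}\binom{m_1}{|\nu|}\binom{m_2}{|\eta|}f^\nu f^\eta\,H_{m_1-|\nu|,\,m_2-|\eta|}\,\mathfrak P_{\nu,\eta},
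\end{equation}
where $H_{a,b}=(-1)^b\delta^{-a-b}\sum_{j}j!\binom aj\binom bj s_2^{a-j}s_1^{b-j}$.
\end{corollary}

\begin{proof}
Apply $\partial_{t_{1,1}}^{m_1}\partial_{t_{2,1}}^{m_2}$ at $t=0$ to \eqref{schur}. With $t_{1,1}=u$, $t_{2,1}=v$ and all other variables zero, we have $S_\nu=f^\nu u^{|\nu|}/|\nu|!$ and $\mathcal Q=(s_2u-s_1v)/\delta-uv/\delta^2$. Now use the Leibniz rule.
\end{proof}

We turn to question (c). Let $\lambda,\nu,\mu,\eta$ have at most $k$ parts, and put $\widehat\lambda_j=\lambda_{k-j+1}+j-1$, and similarly for the others. The integer $\widetilde{\mathcal A}$ of \cite[Thm.~2.12]{AAKP} is the coefficient of $\prod_ja_j^{\widehat\lambda_j}(a'_j)^{\widehat\mu_j}$ in
\begin{equation}\label{Agen}
\det\big[a_i^{\widehat\nu_j}\big]\det\big[(a_i')^{\widehat\eta_j}\big]\prod_{i,j=1}^k(1-a_i-a_j')^{-1}.
\end{equation}
Indeed, expanding each factor by the binomial series gives their defining sum.

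\begin{corollary}[Positivity]\label{C2}
In terms of Littlewood--Richardson coefficients,
\[
\widetilde{\mathcal A}=\sum_{\kappa,\kappa'}c^\lambda_{\nu\kappa}\,c^\mu_{\eta\kappa'}\,b_{\kappa,\kappa'}(k,k).
\]
Hence $\widetilde{\mathcal A}\ge0$, and $\widetilde{\mathcal A}>0$ if and only if $\nu\subseteq\lambda$ and $\eta\subseteq\mu$.
\end{corollary}

The sum in \eqref{comb} cannot be compressed to one term, even for products.

\begin{proposition}\label{P1}
Let all $R_l=0$ and let all pairs be coupled. The following are equivalent.
\begin{enumerate}
\item There are $M$ finite linear combinations $\Lambda_a$ of the $\mathsf d_{l,k}$ such that $\partial^{\alpha,0}\Phi(\vec\chi)=\Pf\mathsf M[\Lambda_1,\dots,\Lambda_M]$ for all $Q,A,B,C$. Here $\mathsf M$ is extended bilinearly.
\item At most one variable is differentiated.
\end{enumerate}
\end{proposition}

\subsection{Non-holomorphic kernels}\label{sec:smooth}

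For a smooth kernel the ordinary limit need not exist. For example, $P_1=Q=2$, $A=C=0$ and $B=(1,\bar z)$ give $\Phi=-(\bar x_2-\bar x_1)/(x_2-x_1)$. Averaging over a single angle is enough to restore the formulas.

\begin{proposition}\label{P2}
Let $\widehat A$ and $B$ be merely $C^\infty$ near the limiting points, with $r_l$ holomorphic. Read all derivatives as Wirtinger derivatives $\partial_z$, and \eqref{Borel} as a formal series. Let $\vec\xi\in\mathbb C^M$ have distinct entries within each cluster. Then
\[
\lim_{\varrho\to0}\frac1{2\pi}\int_0^{2\pi}(\partial^{\alpha,\beta}\Phi)(\vec\chi+\varrho e^{i\vartheta}\vec\xi)\,\dd\vartheta
\]
exists and equals the right-hand side of \eqref{main}. If all $r_l=1$, it also equals the right-hand side of \eqref{comb}.
\end{proposition}

\section{Application to mixed characteristic polynomials}\label{sec:app}

\subsection{General ensembles}

Let $m_{l,0}\in\mathbb Z$, and $m_{l,j}\in\mathbb N_0$ for $j\ge1$. Choose
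\[
s_l=\sum_{j=0}^dm_{l,j},\qquad R_l=\max(0,-m_{l,0}),\qquad P_l=s_l+R_l,\qquad \beta=0 .
\]
Let $\alpha_l$ have $m_{l,j}$ entries equal to $j$ for each $j\ge1$, and zeros otherwise. We use the kernel and the constant $\gamma$ of Appendix~\ref{app}.

For planar ensembles we also allow denominators inside the spectrum. Each $l$ with $R_l>0$ makes the integrand singular at certain eigenvalue positions. In class U this is $\chi_l$ for $D_N$, and $\bar\chi_l$ for $\overline D_N$. In class S both $\chi_l$ and $\bar\chi_l$ occur. A \emph{principal value} is taken by removing discs of radius $\varrho$ around these singular points and letting $\varrho\to0$.

\begin{theorem}\label{T3}\
\begin{enumerate}
\item Suppose that $\chi_l$ lies outside the spectrum whenever $R_l>0$. Then $\mathcal Z(\vec\chi;\mathbf m)$ equals $\gamma$ times the right-hand side of \eqref{main}, and of \eqref{comb}.
\item For a planar ensemble of class U or S with a smooth weight, suppose only that the singular points are pairwise distinct. Then $\mathcal Z$ exists as a principal value. It is given by the same formulas, with the Taylor coefficients of the kernel taken as principal values.
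\item Suppose that all $\chi_l$ lie outside the spectrum. Then, for all $s_l\in\mathbb Z$ and all $t\in\mathbb C^{Ld}$,
\begin{equation}\label{allorders}
\Big\langle\prod_{l=1}^LD_N(\chi_l)^{s_l}\exp\Big[\sum_{j=1}^dt_{l,j}\,\partial^j\log D_N(\chi_l)\Big]\Big\rangle=\gamma\,c\,e^{\mathcal Q(t)}\sum_{\vec\nu}\mathfrak P_{\vec\nu}\prod_{l=1}^LS_{\nu_l}(t_l).
\end{equation}
The sum runs over all lists of partitions. It converges absolutely and locally uniformly.
\end{enumerate}
\end{theorem}

For $\overline D_N$, the spectrum means $\overline\Sigma$. Part~2 applies to the complex and quaternion Ginibre ensembles.

\subsection{The range of exponents is optimal}

Let $\Sigma$ be a closed disc or a compact real interval. Consider the class U density proportional to $\prod_{i<j}|\zeta_i-\zeta_j|^2\prod_iw(\zeta_i)$, with $w$ continuous and positive on $\Sigma$. Let $\chi_1,\dots,\chi_L\notin\Sigma$ be distinct, and let $N>d$. By the Gauss--Lucas theorem, $\partial^jD_N(\chi_l)$ has no zero on the convex set $\Sigma^N$. After a choice of continuous logarithms, \eqref{Z} is therefore defined for all complex exponents. Here we take all factors to be $D_N$.

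Derivatives of orthogonal polynomials, of their kernels, and of their Cauchy transforms off the spectrum are all functions of finitely many integrals $\int_\Sigma\phi\,\overline{\phi'}\,w$ with $\phi,\phi'$ rational. The next theorem thus excludes every finite formula in these quantities, Pfaffian or not.

\begin{theorem}\label{T4}
For $m_{l,j}\in\mathbb C$ the following are equivalent.
\begin{enumerate}
\item There are finitely many rational functions $\phi_i$, without poles on $\Sigma$, such that $\mathcal Z(\vec\chi;\mathbf m)$ depends on $w$ only through the numbers $\int_\Sigma\phi_i\overline{\phi_k}\,w$.
\item For all $l$ we have $m_{l,0}\in\mathbb Z$, and $m_{l,j}\in\mathbb N_0$ for $j\ge1$.
\end{enumerate}
\end{theorem}

Other exponents need infinitely many derivatives of the kernel, and \eqref{allorders} then becomes useful. For instance, let $\Sigma\subset\mathbb R$ be compact and $\operatorname{Im}\chi>0$. Then $\operatorname{Re}(iD_N'/D_N)(\chi)$ is bounded below by a positive constant. For $\operatorname{Re}h>0$ it follows that
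\[
\Big\langle D_N(\chi)^s\Big(i\frac{D_N'(\chi)}{D_N(\chi)}\Big)^{-h}\Big\rangle=\frac{\gamma}{\Gamma(h)}\int_0^\infty u^{h-1}\sum_\nu\mathfrak P_\nu\frac{f^\nu(-iu)^{|\nu|}}{|\nu|!}\,\dd u .
\]

\subsection{Example: the circular unitary ensemble}

For equally many numerator and denominator factors, the border can be removed, see Appendix~\ref{app}. What remains is $\gamma=1$, $Q=0$ and the single block $A_{-+}(y,x)=\langle D_N(x)/D_N(y)\rangle/(x-y)$. For the CUE, expanding in $y$ or $1/y$ and using rotation invariance shows that this average is $1$ for $|y|<1$ and $(x/y)^N$ for $|y|>1$.

Take $\chi_1=\chi$ with $0<|\chi|<1$, and $\chi_2=\xi=1/\bar\chi$. At $\xi$ we replace $D_N(z)$ by $z^{-N}D_N(z)$, whose logarithmic derivative there is $-\xi^{-2}\,\overline{D_N'(\chi)/D_N(\chi)}$. Then $\widehat A$ vanishes within each cluster. Between the clusters its Taylor coefficients are given by
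\[
\frac{x^{-N}}{x-y}=\sum_{i,j}\mathsf a_{j,i}(\chi-y)^j(x-\xi)^i,\qquad
\frac{x^{N}}{y-x}=\sum_{i,j}\mathsf b_{i,j}(x-\chi)^i(\xi-y)^j .
\]
Write $\nu=(i_1,\dots|j_1,\dots)$ and $\eta=(i'_1,\dots|j_1',\dots)$ in Frobenius notation. The Pfaffian $\mathfrak P_{\nu,\eta}$ vanishes unless the two ranks agree, and then it factorises into two determinants. Corollary~\ref{C1} with $s_1=s_2=0$ gives, for all $N$ and $k$,
\begin{equation}
\Big\langle\Big|\frac{D_N'(\chi)}{D_N(\chi)}\Big|^{2k}\Big\rangle=\xi^{2k}\sum_{n=0}^k\binom kn^2\frac{(-1)^n(k-n)!}{(\xi-\chi)^{2k-2n}}\sum_{\substack{\nu,\eta\,\vdash n\\ \text{equal rank}}}f^\nu f^\eta\det[\mathsf a_{j_a,i'_b}]\det[\mathsf b_{i_a,j'_b}].
\end{equation}
For $k=1$ this is $(1-|\chi|^{2N})/(1-|\chi|^2)^2$. For $N=1$ and $k=2$ it is $(1+|\chi|^2)/(1-|\chi|^2)^3$. Both values agree with direct integration.

\section{Proofs}\label{sec:proofs}

We give $u_{l,j}$, $v_{l,j}$ and $t_{l,j}$ the weight $j$. Infinite sums in these variables are formal series with finitely many terms of each weight. Under \eqref{miwa}, the weight becomes the degree in $\hat z$.

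\subsection{Proof of Theorem \ref{T1}}\label{sec:pT1}

We first treat one cluster. Drop the index $l$, translate $\chi_l$ to $0$, and list the $y$'s before the $x$'s. Put $p(\zeta)=\prod_a(\zeta-x_a)$ and $q(\zeta)=\prod_b(\zeta-y_b)$. For distinct variables, $0\le j<R$ and $-R\le k<s$, define
\begin{equation}\label{XY}
\widetilde Y_jf=\sum_{b=1}^R\frac{y_b^{R-1-j}}{q'(y_b)}f(y_b),\qquad
\widetilde X_kf=\sum_{a=1}^P\frac{x_a^{s-1-k}q(x_a)}{p'(x_a)}f(x_a).
\end{equation}
We have $\prod_ap'(x_a)=(-1)^{P(P-1)/2}\Delta(\vec x)^2$, and similarly for $q$. The two coefficient matrices in \eqref{XY} therefore have determinants $1/\Delta(\vec y)$ and $\prod_{a,b}(x_a-y_b)/\Delta(\vec x)$. Their product is the reciprocal of the part of $\Delta(\vec z)$ that belongs to this cluster.

Perform these row and column operations in every cluster, and use $\Pf(WAW^T)=\det W\,\Pf A$. This gives
\begin{equation}\label{step}
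\Phi=\mathcal X\cdot\Pf\widetilde{\mathfrak M}.
\end{equation}
Here $\mathcal X$ is the product of the factors $(z_b-z_a)^{-\epsilon_a\epsilon_b}$ between coupled clusters. The matrix $\widetilde{\mathfrak M}$ arises by applying \eqref{XY} to the full kernel.

Under \eqref{miwa}, and for $|\zeta|$ larger than all variables,
\[
\frac{\zeta^P}{p(\zeta)}=\sum_nh_n(u)\zeta^{-n},\qquad \frac{\zeta^R}{q(\zeta)}=\sum_nh_n(v)\zeta^{-n},\qquad\frac{\zeta^sq(\zeta)}{p(\zeta)}=\sum_nh_n(u-v)\zeta^{-n}.
\]
For holomorphic $f$, the residue theorem on a fixed small circle now gives
\[
\widetilde Y_jf=\oint\frac{\dd\zeta}{2\pi i}\frac{\zeta^{R-1-j}f(\zeta)}{q(\zeta)}=\mathcal B^j_0(v)f,\qquad
\widetilde X_kf=\oint\frac{\dd\zeta}{2\pi i}\frac{\zeta^{s-1-k}q(\zeta)f(\zeta)}{p(\zeta)}=\mathcal B^k_0(u-v)f .
\]
For the pole term, partial fractions in $x$ give $\widetilde Y_j\,(x-y)^{-1}=x^{R-1-j}/q(x)$. This denominator cancels the factor $q$ in $\widetilde X_k$, so that
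\[
(\widetilde Y_j\otimes\widetilde X_k)\frac{r(x)}{x-y}=\sum_a\frac{x_a^{P-j-k-2}r(x_a)}{p'(x_a)}=\oint\frac{\dd\zeta}{2\pi i}\frac{\zeta^{P-j-k-2}r(\zeta)}{p(\zeta)}=\mathcal B_0^{j+k+1}(u)r .
\]
There is no residue at $0$, because $P-j-k-2=(s-1-k)+(R-1-j)\ge0$. Thus $\widetilde{\mathfrak M}=\mathfrak M(u,v)$. The contour integrals are holomorphic in all variables near the limit, and hence so is $\Phi$.

For a coupled pair put $\delta=\chi_{l'}-\chi_l$. If $z_a$ belongs to cluster $l$ and $z_b$ to cluster $l'$, then
\[
-\log\frac{z_b-z_a}{\delta}=\sum_{i+j\ge1}\frac{(i+j-1)!}{i!\,j!}\,\frac{\hat z_a^i(-\hat z_b)^j}{\delta^{i+j}} .
\]
Multiplying by $\epsilon_a\epsilon_b$ and summing gives $\mathcal X=c\,e^{\mathcal Q(t)}$. So $\Phi$ is the image of $T=c\,e^{\mathcal Q}\Pf\mathfrak M$ under \eqref{miwa}. By Taylor's formula this image is
\[
\prod_{l,i}\exp\Big[\sum_j\frac{\hat x_{l,i}^j}{j!}\partial_{u_{l,j}}\Big]\prod_{l,i}\exp\Big[\sum_j\frac{\hat y_{l,i}^j}{j!}\partial_{v_{l,j}}\Big]\,T\Big|_{u=v=0}.
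\]
Comparing coefficients with \eqref{hD} proves \eqref{main}. \qed

\subsection{Proof of Theorem \ref{T2}}

\paragraph{Cancelling pairs.}
If a type is absent from some cluster, we supply it with the pole \eqref{pole} and with $\widehat A=B=0$. Let $y,x$ be neighbouring variables of one cluster. As $x\to y$, the Pfaffian in \eqref{Phi} equals $(x-y)^{-1}$ times the Pfaffian without this pair, plus a bounded term. In $\Delta$ the pair contributes $(x-y)^{-1}$, and its factors with all other variables cancel. So setting $x=y$ deletes the pair from $\Phi$. It also deletes the pair from $t_l$, and it preserves $s_l$. To prove \eqref{schur} up to degree $n$, we may therefore add pairs and assume that all $P_l\ge n$.

\paragraph{Minor summation.}
For anticommuting elements $\theta_a$ and an antisymmetric matrix $W$,
\begin{equation}\label{grass}
\exp\Big[\sum_{a<b}W_{ab}\theta_a\theta_b\Big]=\sum_J\Pf(W_J)\prod_{a\in J}^{\nearrow}\theta_a ,
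\end{equation}
where the arrow indicates increasing order. Attach Grassmann generators $\mathsf y_j$ and $\mathsf x_k$ to the rows $Y_j$ and $X_k$ of each cluster, and further generators to the border rows. Then $\Pf\mathfrak M$ is the top coefficient of the exponential \eqref{grass} for $W=\mathfrak M$. In each cluster define
\[
\psi_i=\sum_{j=0}^{R-1}h_{i-j}(v)\,\mathsf y_j\quad(i\ge0),\qquad\varphi_i=\sum_{k=-R}^{s-1}h_{i-k}(t)\,\mathsf x_k\quad(i\in\mathbb Z).
\]
Note that $\varphi_i=0$ for $i<-R$. Since $h_n(u)=\sum_ih_i(v)h_{n-i}(t)$, the pole entries \eqref{poleentry} contribute
\[
\Omega=\sum_{j,k}h_{-j-k-1}(u)\,\mathsf y_j\mathsf x_k=\sum_{i=0}^{R-1}\psi_i\,\varphi_{-1-i}.
\]
Put $\phi_i=\varphi_i$ and $\phi_{-1-i}=(-1)^i\psi_i$ for $i\ge0$. By \eqref{Borel}, the rest of the exponent is the quadratic form of the infinite matrix $\mathsf M[\mathsf d_{l,k}]$, evaluated on the $\phi_{l,k}$ and the border generators.

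Expand the exponential of this second part by \eqref{grass}. A term contributes to the top coefficient only if it contains all border generators. Its index set $I$ in cluster $l$ must also have charge $s_l$, because $\Omega$ supplies equally many $\mathsf x$'s and $\mathsf y$'s. Hence
\begin{equation}\label{minor}
\Pf\mathfrak M=\sum_{\vec\nu}\mathfrak P_{\vec\nu}\prod_l\mathcal S_{\nu_l},\qquad
\mathcal S_\nu=\text{top coefficient of }\ e^\Omega\prod_{k\in I_s(\nu)}^{\nearrow}\phi_k .
\end{equation}

Give $\mathsf x_k$ the weight $k$ and $\mathsf y_j$ the weight $j+1$. Then $\Omega$ has weight $0$, $\phi_k$ has weight $|k|$, and the top monomial has weight $s(s-1)/2$. By \eqref{energy}, $\mathcal S_\nu$ is homogeneous of weight $|\nu|$. So it suffices to prove $\mathcal S_\nu=S_\nu(t)$ when $|\nu|\le n\le P$.

\paragraph{Evaluation of $\mathcal S_\nu$.}
Since $\nu$ has at most $P$ parts, the set $J=\{i\ge0:-1-i\in I_s(\nu)\}$ lies in $\{0,\dots,R-1\}$. Each of $\psi_0,\dots,\psi_{R-1}$ must occur exactly once. Therefore only the term $\prod_{i\notin J}\psi_i\varphi_{-1-i}$ of $e^\Omega$ contributes, where $0\le i<R$. We have
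\[
\prod_{i\notin J}(\psi_i\varphi_{-1-i})\prod_{i\in J}^{\searrow}(-1)^i\psi_i=\psi_0\cdots\psi_{R-1}\prod_{i\notin J}^{\searrow}\varphi_{-1-i}.
\]
This follows by induction on $R$, starting from the right-hand side. If $R-1\notin J$, pull out the even factor $\psi_{R-1}\varphi_{-R}$. If $R-1\in J$, move $\psi_{R-1}$ to the front, which costs the sign $(-1)^{R-1}$.

By triangularity, $\psi_0\cdots\psi_{R-1}=\mathsf y_0\cdots\mathsf y_{R-1}$. The remaining factors, including those with non-negative index, are the $\varphi_{\nu_a+s-a}$ for $a=P,\dots,1$. Their coefficient of $\mathsf x_{-R}\cdots\mathsf x_{s-1}$ is $\det[h_{\nu_a-a+b}(t)]_{a,b=1}^P=S_\nu(t)$. Together with \eqref{step} and \eqref{minor}, this proves \eqref{schur}.

\paragraph{The Gaussian factor.}
The following expansion is a variant of those in \cite{LLT,Man}.

\begin{lemma}\label{L}
For $t_0=s$ and $t_0'=s'$,
\[
\exp\Big[\sum_{i+j\ge1}(i+j-1)!\,t_it_j'\Big]=\sum_{\kappa,\kappa'}b_{\kappa,\kappa'}(s,s')S_\kappa(t)S_{\kappa'}(t').
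\]
\end{lemma}

\begin{proof}
In each weight, both sides are polynomials in $s,s',t,t'$. The first $s$ power sums of $s$ variables are algebraically independent. It therefore suffices to take large integers $s,s'$ and to put $j!\,t_j=\sum_{i=1}^sa_i^j$ and $j!\,t_j'=\sum_{i=1}^{s'}(a_i')^j$. We write $S_\theta[a]$ for the resulting Schur polynomial. By the Cauchy identity, the left-hand side is then
\[
\prod_{i,j}(1-a_i-a_j')^{-1}=\prod_i(1-a_i)^{-s'}\prod_j(1-a'_j)^{-s}\sum_\theta S_\theta\Big[\frac a{1-a}\Big]S_\theta\Big[\frac{a'}{1-a'}\Big].
\]
The operator $\mathcal L=\sum_i(a_i^2\partial_{a_i}+s'a_i)$ satisfies $e^{\mathcal L}F(a)=\prod_i(1-a_i)^{-s'}F(a/(1-a))$. Apply $\mathcal L$ to the bialternant formula for $S_\theta$, and use $\sum_ia_i^2\partial_{a_i}\Delta(a)=(s-1)\Delta(a)\sum_ia_i$. This gives
\[
\mathcal LS_\theta=\sum_{\square}(s'+\operatorname{ct}\square)\,S_{\theta+\square},
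\]
summed over the boxes that can be added to $\theta$. Iterating, $e^{\mathcal L}S_\theta=\sum_\kappa[s']_{\kappa/\theta}S_\kappa$. The same argument for $a'$ completes the proof.
\end{proof}

Apply the lemma to each coupled pair, with $t_i=t_{l,i}\delta^{-i}$ and $t_j'=t_{l',j}(-\delta)^{-j}$. Insert the result into \eqref{schur} and take the coefficient of $\hat x^\alpha(-\hat y)^\beta$. This gives \eqref{comb} and \eqref{Gamma}. \qed

\subsection{Proof of Corollary \ref{C2} and Propositions \ref{P1} and \ref{P2}}

\paragraph{Corollary \ref{C2}.}
By \eqref{Agen} and the bialternant formula, $\widetilde{\mathcal A}$ is the coefficient of $S_\lambda[a]S_\mu[a']$ in $S_\nu[a]S_\eta[a']\prod_{i,j}(1-a_i-a'_j)^{-1}$. Lemma~\ref{L} gives the stated sum. A non-zero term has $\kappa\subseteq\lambda$ and $\kappa'\subseteq\mu$. All contents then exceed $-k$, and so $b_{\kappa,\kappa'}(k,k)>0$ by \eqref{b}. Finally, some $c^\lambda_{\nu\kappa}$ is positive exactly when $\nu\subseteq\lambda$, and likewise for $\mu$ and $\eta$. \qed

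\paragraph{Proposition \ref{P1}.}
The expression $\Pf\mathsf M$ is multilinear and alternating in its functionals. For $A=C=0$ and $Q=M$ it is, up to sign, an arbitrary determinant. By \eqref{comb}, statement~1 is thus equivalent to the decomposability of
\[
G=\sum_{\vec\nu}\Gamma_{\vec\nu}\bigwedge_{l}\bigwedge_{k\in I_{s_l}(\nu_l)}\mathsf d_{l,k}.
\]
If at most one variable is differentiated, at most one $\nu_l$ is non-empty, and it has a single row. All terms then share $M-1$ factors, so $G$ is decomposable.

Conversely, let $G$ be decomposable. Rescale $\mathsf d_{l,k}$ by $\tau^k$ and let $\tau\to\infty$. This shows that the part of $G$ with $|\nu_l|=|\alpha_l|$ for all $l$ is decomposable too. Its coefficients are products of ordinary Kostka numbers. If two variables of one cluster are differentiated, it has at least two non-zero terms. By the basis exchange property, two of its index sets then differ in a single element. This is impossible, since in each cluster all these sets have the same size and the same sum.

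So each cluster contains at most one differentiated variable. Suppose that clusters $1$ and $2$ both contain one. Let $\Gamma_{ij}$ be the coefficient for the one-row partitions of sizes $|\alpha_1|-i$ and $|\alpha_2|-j$, with size $|\alpha_l|$ in all other clusters. The three-term Pl\"ucker relation gives $\Gamma_{00}\Gamma_{11}=\Gamma_{01}\Gamma_{10}$, because its third term has the wrong number of indices per cluster. But \eqref{schur} gives
\[
\Gamma_{00}\Gamma_{11}-\Gamma_{01}\Gamma_{10}=\partial_{t_{1,1}}\partial_{t_{2,1}}\mathcal Q=-(\chi_2-\chi_1)^{-2}\ne0 ,
\]
a contradiction. \qed

\paragraph{Proposition \ref{P2}.}
On the circle of integration, all differences within a cluster have size comparable to $\varrho$. The singular factors and their derivatives thus grow at most like a fixed power of $1/\varrho$. Replacing $\widehat A$ and $B$ by Taylor polynomials in $\hat z,\overline{\hat z}$ of sufficiently high degree therefore changes the integrand by $o(1)$.

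After this replacement, $\Phi$ is a finite sum $\sum_{\mathbf k}\overline{\hat z}^{\,\mathbf k}\Phi_{\mathbf k}(\vec z)$. Each $\Phi_{\mathbf k}$ is meromorphic, with poles only on the diagonals. Moreover $\Phi_0$ is the function \eqref{Phi} for the holomorphic parts of the Taylor polynomials. The Wirtinger derivatives act only on the $\Phi_{\mathbf k}$.

Expand $(\partial^{\alpha,\beta}\Phi_{\mathbf k})(\vec\chi+w\vec\xi)=\sum_na_nw^n$ in a Laurent series. After multiplication by $\bar w^{|\mathbf k|}$, its mean over $|w|=\varrho$ is $a_{|\mathbf k|}\varrho^{2|\mathbf k|}$. So only $\mathbf k=0$ survives the limit, and Theorems~\ref{T1} and~\ref{T2} apply to $\Phi_0$. \qed

\subsection{Proof of Theorem \ref{T3}}

Part~1 follows by differentiating \eqref{ratio}. This is allowed because the denominators are bounded away from zero and all moments are finite.

For part~2, apply part~1 to the weight with the discs removed. The right-hand side involves finitely many Taylor coefficients of the kernel, and the normalisation. Each of these is an integral over the plane. The singular points are distinct, so near any one of them, say $\zeta_0$, the integrand is a smooth function times $(\zeta-\zeta_0)^{-k}$ or times its conjugate. Expand the smooth factor to order $k$. The singular monomials vanish on angular integration, and the remainder is bounded. Hence every such integral converges as $\varrho\to0$.

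For part~3, note that under \eqref{miwa}
\[
\prod_{a\text{ in cluster }l}D_N(z_a)^{\epsilon_a}=D_N(\chi_l)^{s_l}\exp\Big[\sum_{j\ge1}t_{l,j}\,\partial^j\log D_N(\chi_l)\Big].
\]
By \eqref{ratio} and \eqref{schur}, the two sides of \eqref{allorders}, taken with $d=\infty$, agree after this substitution. This holds for all $P_l,R_l$ with $P_l-R_l=s_l$. Taking $P_l$ arbitrarily large shows that they agree as formal series. Now set $t_{l,j}=0$ for $j>d$. The left-hand side is entire, since the logarithmic derivatives are bounded.

It remains to prove convergence. Write $|\vec\nu|=\sum_l|\nu_l|$. By \eqref{energy}, $\mathfrak P_{\vec\nu}$ has size $O(1+|\vec\nu|^{1/2})$, and its indices have total modulus $|\vec\nu|+O(1)$. A Pfaffian of size $n$ has at most $n^{n/2}$ terms. Cauchy's estimates for the entries therefore give $|\mathfrak P_{\vec\nu}|\le C_0^{1+|\vec\nu|}$ for some constant $C_0$. On the other hand, the Cauchy identity gives
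\[
\sum_\nu|S_\nu(t_l)|^2C_1^{2|\nu|}=\exp\Big[\sum_{j=1}^d\frac{j!^2}j|t_{l,j}|^2C_1^{2j}\Big]
\]
for every $C_1>0$. So $S_\nu(t_l)=O(C_1^{-|\nu|})$ locally uniformly. The choice $C_1=2C_0$ proves convergence. \qed

\subsection{Proof of Theorem \ref{T4}}

Statement~2 implies statement~1 by Theorem~\ref{T3} and the form of the kernel. For the converse, enlarge the family $\phi_i$ so that it contains $1,\zeta,\dots,\zeta^{N-1}$. The given integrals then also determine the normalisation. Hence they determine
\[
W(w)=\int_{\Sigma^N}G\prod_{i=1}^Nw(\zeta_i),\qquad G=F\prod_{i<j}|\zeta_i-\zeta_j|^2,
\]
where $F$ is the observable in \eqref{Z}. The function $G$ is continuous and symmetric.

\paragraph{Reduction to one variable.}
Let $V$ be the real span of the real and imaginary parts of all $\phi_i\overline{\phi_k}$. Let $g$ be real, continuous and orthogonal to $V$. Then $W(w+\tau g)$ is constant for small $\tau$. Differentiating at $\tau=0$ gives
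\[
\int_{\Sigma^N}G\,g(\zeta_1)\prod_{i\ge2}w(\zeta_i)=0\qquad\text{for all }w>0 .
\]
By polarisation, the same holds with a different positive weight for each $i\ge2$. So $\int_\Sigma G\,g(\zeta_1)=0$ for all fixed $\zeta_2,\dots,\zeta_N$. Since $V$ is finite-dimensional, this means that $G(\,\cdot\,,\zeta_2,\dots,\zeta_N)$ is a linear combination of the $\phi_i\overline{\phi_k}$.

Fix distinct $\zeta_2,\dots,\zeta_N$ and write $\zeta=\zeta_1$. For an interval, it follows that $F(\zeta)\prod_{i\ge2}(\zeta-\zeta_i)^2$ is a rational function. For a disc, we may treat $\zeta$ and $\bar\zeta$ as independent variables and fix the second at a generic value. Then $F(\zeta)\prod_{i\ge2}(\zeta-\zeta_i)$ is a rational function. In both cases $F$ is rational in $\zeta$. Its poles outside $\Sigma$ lie in a finite set $\Pi$ that depends only on the $\phi_i$.

\paragraph{Zeros of the factors.}
Write $D_N(z)=(z-\zeta)E(z)$. Then $\partial^jD_N(\chi_l)$ is linear in $\zeta$, with the zero
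\[
\xi_{l,0}=\chi_l,\qquad\xi_{l,j}=\chi_l+j\,\frac{E^{(j-1)}(\chi_l)}{E^{(j)}(\chi_l)}\quad(1\le j\le d).
\]
These zeros lie outside $\Sigma$, and they are rational functions of $\zeta_2,\dots,\zeta_N$. At $\zeta_2=\dots=\zeta_N=a$ they equal $\chi_l+j(\chi_l-a)/(N-j)$. They are therefore pairwise different functions, and non-constant for $j\ge1$. For generic $\zeta_2,\dots,\zeta_N$ they are distinct numbers, and those with $j\ge1$ avoid $\Pi$.

Now $F'/F=\sum_{l,j}m_{l,j}/(\zeta-\xi_{l,j})$. So $m_{l,j}$ is the order of the rational function $F$ at $\xi_{l,j}$. It is an integer, and it is non-negative for $j\ge1$. \qed

\section{Summary and open questions}\label{sec:sum}

The derivative relation of \cite{AAKP} extends to ratios, for every pattern in which numerator and denominator variables merge. Separating the points by a Gaussian factor reduces all transforms to Borel transforms at one point. It also leads to a closed combinatorial formula for any number of points. The resulting range of exponents is the largest for which a finite formula can hold for general weights.

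We proved this last statement in class U, which suffices to rule out a formula valid for all ensembles. We have not proved it separately for classes O and S. Theorem~\ref{T3} excludes $D_N$ and its complex conjugate in the denominator at the same point of a planar spectrum. That case needs a regularisation other than the principal value. Finally, it would be interesting to analyse \eqref{allorders} when the charges grow with $N$.

\appendix
\section{Expectation values of ratios of characteristic polynomials}\label{app}

Formula \eqref{ratio} is known \cite{BS,KG1,KG2}. We derive the version used above, with no restriction on the number of denominators.

Let $\mathcal R$ be the space of rational functions without poles on $\Sigma$. For a list of vectors, let $\Pf[\cdots]$ denote the Pfaffian of their pairings under an antisymmetric form $\omega$. In classes O and S with $N$ even, de Bruijn's formula reads
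\begin{equation}\label{dB}
\Big\langle\prod_{i=1}^Nf(\zeta_i)\Big\rangle=\frac{\Pf[f,f\zeta,\dots,f\zeta^{N-1}]}{Z},\qquad Z=\Pf[1,\zeta,\dots,\zeta^{N-1}],
\end{equation}
where $\omega$ is the skew product of the ensemble. For instance, in planar class S,
\[
\omega(f,g)=\int\big(f(\zeta)g(\bar\zeta)-g(\zeta)f(\bar\zeta)\big)(\zeta-\bar\zeta)\,w(\zeta)\,\dd^2\zeta .
\]
We take $f=\prod_a(\zeta-z_a)^{\epsilon_a}=p/q$. Here $p$ and $q$ collect all $P$ numerator and all $R$ denominator variables, and $s=P-R$.

Adjoin to $\mathcal R$ the functionals $\operatorname{ev}_x(g)=g(x)$, and the functionals $\lambda_k$ that extract the coefficient of $\zeta^{-k}$ at infinity. Extend $\omega$ by $\omega(g,\Lambda)=\Lambda(g)$, with zero pairing between two functionals. Assign the vector $(\zeta-y)^{-1}$ to a variable $y$, and $\operatorname{ev}_x$ to a variable $x$. As the $Q=|N+s|$ border vectors take
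\[
1,\zeta,\dots,\zeta^{Q-1}\quad\text{if }N+s\ge0,\qquad\lambda_Q,\dots,\lambda_1\quad\text{if }N+s<0 .
\]
The pairings of these vectors define $A$, $B$ and $C$. In particular,
\[
A_{++}=0,\qquad A_{-+}(y,x)=\frac1{x-y},\qquad A_{--}(y,y')=\omega\Big(\frac1{\zeta-y},\frac1{\zeta-y'}\Big).
\]

\begin{proposition}
With all pairs coupled, \eqref{ratio} holds with $\gamma=(-1)^{k(k+1)/2}/Z$, where $k=\max(s,-N)$.
\end{proposition}

\begin{proof}
Since all pairs are coupled, $\Phi$ does not depend on the order of the variables. Apply \eqref{XY} to all variables at once, and put $g_i=\zeta^i/q$. By partial fractions, $\Phi$ is the Pfaffian of the list $g_{R-1},\dots,g_0,\widetilde X_{-R},\dots,\widetilde X_{s-1}$, followed by the border.

Let $N+s\ge0$. A unitriangular change replaces the border by $g_R,\dots,g_{N+P-1}$. Reordering gives
\[
\Phi=(-1)^{R(R-1)/2+PR}\Pf[\widetilde X_{-R},\dots,\widetilde X_{s-1},g_0,\dots,g_{N+P-1}].
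\]
A second unitriangular change replaces $g_{P+i}$ by $f\zeta^i$, which all $\widetilde X_k$ annihilate. The matrix $\widetilde X_k(g_i)$, for $0\le i<P$, is unitriangular. So the last Pfaffian equals $(-1)^{P(P+1)/2}\Pf[f,\dots,f\zeta^{N-1}]$. The total sign is $(-1)^{s(s+1)/2}$.

Let $N+s<0$. Then $\lambda_j(g_{R-j})=1$, and $\lambda_j(g_i)=0$ for $i<R-j$. Expand successively along $\lambda_1,\dots,\lambda_Q$. This removes these vectors together with $g_{R-1},\dots,g_{N+P}$, without a sign. The previous computation then applies with $R$ replaced by $N+P$.

Since $N$ is even, $\prod_if(\zeta_i)=\prod_aD_N(z_a)^{\epsilon_a}$, and \eqref{dB} completes the proof.
\end{proof}

The same argument works for either parity of $N$ if further vectors, which pair to zero with the functionals, are appended to the lists. Only the sign changes, and it depends only on $N$ and $s$. This covers class O with $N$ odd, where de Bruijn's formula has one extra row.

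In class U, use two copies of the function space, one in $\zeta$ and one in $\bar\zeta$. Pair them by $\int f(\zeta)g(\bar\zeta)w$, with zero pairing within each copy. Andr\'eief's determinant is then a Pfaffian, and we apply the argument to each copy in turn. This gives \eqref{ratio} with $\gamma=\pm1/Z$, where $Z$ is the moment determinant. The sign depends only on $N$ and the two total charges. Two clusters are coupled exactly when they belong to the same copy.

Whenever $C$ is invertible, taking its Schur complement removes the border and leaves the pole \eqref{pole} unchanged. The sizes of the Pfaffians are then independent of $N$. In class U with $s=0$ and without factors $\overline D_N$, only the block $A_{-+}$ survives. The cases $P=R=0$ and $P=R=1$ then show that the constant becomes $1$ and that this block is $\langle D_N(x)/D_N(y)\rangle/(x-y)$, in agreement with \cite{BOS}.

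\begin{thebibliography}{99}
\bibitem{AAKP} G. Akemann, G. Angermann, M. Kieburg, A. Padellaro, \emph{Derivative relations for determinants, Pfaffians and characteristic polynomials in random matrix theory}, arXiv:2603.29510.
\bibitem{And} C. Andr\'eief, \emph{Note sur une relation entre les int\'egrales d\'efinies des produits des fonctions}, M\'em. Soc. Sci. Phys. Nat. Bordeaux 2 (1886) 1--14.
\bibitem{ABKSW} T. Assiotis, T. Bothner, J. P. Keating, N. Simm, F. Wei, \emph{Painlev\'e representations for joint moments of characteristic polynomials from the orthogonal and unitary symplectic groups}, arXiv:2610.29947.
\bibitem{BR} A. Berele, A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987) 118--175.
\bibitem{BOS} A. Borodin, G. Olshanski, E. Strahov, \emph{Giambelli compatible point processes}, Adv. Appl. Math. 37 (2006) 209--248.
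\bibitem{BS} A. Borodin, E. Strahov, \emph{Averages of characteristic polynomials in random matrix theory}, Comm. Pure Appl. Math. 59 (2006) 161--253.
\bibitem{BHWGG} P. Braun, N. Hahn, D. Waltner, O. Gat, T. Guhr, \emph{Winding number statistics of a parametric chiral unitary random matrix ensemble}, J. Phys. A 55 (2022) 224011.
\bibitem{dB} N. G. de Bruijn, \emph{On some multiple integrals involving determinants}, J. Indian Math. Soc. 19 (1955) 133--151.
\bibitem{CRS} J. B. Conrey, M. O. Rubinstein, N. C. Snaith, \emph{Moments of the derivative of characteristic polynomials with an application to the Riemann zeta function}, Commun. Math. Phys. 267 (2006) 611--629.
\bibitem{Deh} P.-O. Dehaye, \emph{Joint moments of derivatives of characteristic polynomials}, Algebra Number Theory 2 (2008) 31--68.
\bibitem{GMS} A. Grover, F. Mezzadri, N. Simm, \emph{Higher order derivative moments of CUE characteristic polynomials and the Riemann zeta function}, arXiv:2604.03051.
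\bibitem{Hug} C. P. Hughes, \emph{On the characteristic polynomial of a random unitary matrix and the Riemann zeta function}, PhD thesis, University of Bristol, 2001.
\bibitem{IW} M. Ishikawa, M. Wakayama, \emph{Minor summation formula of Pfaffians}, Linear Multilinear Algebra 39 (1995) 285--305.
\bibitem{KS} J. P. Keating, N. C. Snaith, \emph{Random matrix theory and $\zeta(1/2+it)$}, Commun. Math. Phys. 214 (2000) 57--89.
\bibitem{KG1} M. Kieburg, T. Guhr, \emph{Derivation of determinantal structures for random matrix ensembles in a new way}, J. Phys. A 43 (2010) 075201.
\bibitem{KG2} M. Kieburg, T. Guhr, \emph{A new approach to derive Pfaffian structures for random matrix ensembles}, J. Phys. A 43 (2010) 135204.
\bibitem{LLT} D. Laksov, A. Lascoux, A. Thorup, \emph{On Giambelli's theorem on complete correlations}, Acta Math. 162 (1989) 143--199.
\bibitem{Las} A. Lascoux, \emph{Classes de Chern d'un produit tensoriel}, C. R. Acad. Sci. Paris 286 (1978) 385--387.
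\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Man} L. Manivel, \emph{Chern classes of tensor products}, arXiv:1012.0014.
\bibitem{Miwa} T. Miwa, \emph{On Hirota's difference equations}, Proc. Japan Acad. Ser. A 58 (1982) 9--12.
\bibitem{MV} E. M. Moens, J. Van der Jeugt, \emph{A determinantal formula for supersymmetric Schur polynomials}, J. Algebraic Combin. 17 (2003) 283--307.
\bibitem{OST} A. Yu. Orlov, T. Shiota, K. Takasaki, \emph{Pfaffian structures and certain solutions to BKP hierarchies I. Sums over partitions}, arXiv:1201.4518.
\bibitem{Rie} H. Riedtmann, \emph{A combinatorial approach to mixed ratios of characteristic polynomials}, arXiv:1805.07261.
\bibitem{SW} N. Simm, F. Wei, \emph{On moments of the derivative of CUE characteristic polynomials and the Riemann zeta function}, arXiv:2409.03687.
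\bibitem{Sna} G. Snape, \emph{A combinatorial approach to the CUE joint moment problem}, arXiv:2610.00599.
\end{thebibliography}

\end{document}
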